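\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}

\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\kat}{Kat\v etov}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\subs}{\subseteq}

\title{Homogeneous structures with prescribed finite symmetries, and the undecidability of universality}
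\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which classes of finite groups arise as the class of all finite subgroups of the automorphism group of a \fra\ limit in a finite relational signature. Every nonempty class closed under subgroups does. Such a class arises from a \fra\ class given by finitely many forbidden substructures if and only if its complement is recursively enumerable.

The construction shows that no algorithm can decide, from a list of forbidden substructures, whether the automorphism group of the \fra\ limit is universal. It is even impossible to separate the classes that have a \kat\ functor and whose limits admit a faithful action of $S_\infty$ from the classes whose limits have torsion-free automorphism groups.
\end{abstract}

\tableofcontents

\section{Introduction}

A homogeneous structure is as symmetric as its finite pieces allow: each isomorphism between finite substructures is the restriction of an automorphism. The definition says nothing about the relations that these automorphisms satisfy. For instance, a reflection of a finite substructure always extends, yet all its extensions may have infinite order. It is natural to ask which groups can really act on a homogeneous structure, and how to recognize this from a description of its finite substructures. We answer the first question for finite groups, and we show that the second one has no effective answer.

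\paragraph{}
Given a \fra\ class $\cF$ with limit $U$, write $\sigma\cF$ for the class of countable structures all of whose finite substructures are in $\cF$. The group $\aut(U)$ is \emph{universal} if it contains a copy of $\aut(M)$ for each $M\in\sigma\cF$. Universality holds for the random graph (Henson~\cite{Henson}), for the random tournament (Jaligot~\cite{Jaligot}), under free amalgamation (Bilge and Melleray~\cite{BM}), and in the presence of a stationary independence relation (M\"uller~\cite{Muller}). Kubi\'s and Ma\v sulovi\'c~\cite{KM} isolated the mechanism behind such results, the \emph{\kat\ functor}.

Jaligot asked whether $\aut(U)$ is always universal. Kubi\'s and Shelah~\cite{KS} gave counterexamples in finite relational signatures. In one of them $\aut(U)$ contains all finite groups, and in another it is torsion-free. Kwiatkowska, Sullivan and Winkel~\cite{KSW} then examined many well known homogeneous structures one by one, finding further examples on both sides; see also~\cite{Grebik, SW}. They ask~\cite[Question~1.1]{KSW} for which \fra\ limits every $M\in\sigma\cF$ has an embedding into $U$ along which the action of $\aut(M)$ extends. This property, called \emph{group-extensibility}, follows from the existence of a \kat\ functor and implies universality.

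Call a class of finite groups \emph{hereditary} if it is nonempty and closed under isomorphisms and subgroups. A class of finite structures is \emph{finitely bounded} if it consists of the structures omitting finitely many given substructures, its \emph{bounds}. Our results are as follows.

\begin{thm}\label{ThmOne}
There is a finite relational signature $\cL$ such that for every hereditary class $\cC$ of finite groups there exists a \fra\ class $\cF_\cC$ of $\cL$-structures, with strong amalgamations, whose limit $U$ has the following properties.
\begin{enumerate}[itemsep=0pt]
\item[{\rm(1)}] A finite group embeds into $\aut(U)$ if and only if it belongs to $\cC$.
\item[{\rm(2)}] $U$ has an infinite substructure all of whose permutations are automorphisms.
\item[{\rm(3)}] If $\cC$ contains all finite groups then $\cF_\cC$ has a \kat\ functor, so $\aut(U)$ is universal. Otherwise $\aut(U)$ is not universal.
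\end{enumerate}
\end{thm}

\begin{thm}\label{ThmTwo}
For a class $\cC$ of finite groups the following are equivalent.
\begin{enumerate}[itemsep=0pt]
\item[{\rm(a)}] $\cC$ is the class of all finite groups embeddable into $\aut(U)$, where $U$ is the limit of some finitely bounded \fra\ class.
\item[{\rm(b)}] $\cC$ is hereditary and the finite groups outside $\cC$ are recursively enumerable.
\end{enumerate}
Under {\rm(b)}, the class $\cF_\cC$ in Theorem~\ref{ThmOne} can be chosen finitely bounded, with bounds computed from a program enumerating the complement of $\cC$.
\end{thm}

\begin{thm}\label{ThmThree}
There is an algorithm assigning to each Turing machine the bounds of a \fra\ class of $\cL$-structures, with strong amalgamations, whose limit $U$ satisfies {\rm(2)} above, so that:
\begin{itemize}[itemsep=0pt]
\item if the machine runs forever then the class has a \kat\ functor;
\item if the machine halts then $\aut(U)$ is torsion-free.
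\end{itemize}
Consequently, each of the following is undecidable for finitely bounded \fra\ classes: universality of $\aut(U)$, group-extensibility, uniform homogeneity, the existence of a \kat\ functor, and the embeddability into $\aut(U)$ of any fixed subgroup of $S_\infty$ that is not torsion-free.
\end{thm}

Thus the two patterns of finite subgroups seen in~\cite{KS} are the ends of a spectrum in which every pattern occurs. For example, the set of primes that are orders of automorphisms of a finitely bounded homogeneous structure can be any set of primes with a recursively enumerable complement. Theorem~\ref{ThmThree} is complemented by upper bounds in Section~\ref{SecDec}: the existence of a \kat\ functor, uniform homogeneity and the embeddability of $S_\infty$ are exactly as hard as the non-halting problem.

Among earlier undecidability results on finitely bounded classes, the closest ones concern the joint embedding property (Braunfeld~\cite{Braunfeld}) and homogenizability (Rydval~\cite{Rydval}). There the difficulty lies in recognizing whether a class is well behaved. In Theorem~\ref{ThmThree} the input is always a \fra\ class, so its limit has a decidable theory with quantifier elimination.

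Here is the idea of the proof. In Section~\ref{SecLand} we design a relation that has to hold between any two pairs $(x,hx)$ and $(y,hy)$ whenever $h$ is an automorphism of finite order, although amalgamation never creates nontrivial instances of it. Cliques of this relation may therefore obey arbitrary universal axioms without harming the amalgamation property. In Section~\ref{SecSur} we use the extension property to write computations on these cliques. From~\cite{KS} we borrow two devices: linear orders as obstacles to torsion, and diversification, in which each point carries its own structure (see also Baudisch~\cite{Baudisch}).

\section{Preliminaries}

Our reference for model theory is~\cite{Hodges}. Unless stated otherwise, signatures are finite and relational. The empty structure is allowed and classes of structures are closed under isomorphisms. A class has \emph{strong amalgamations} if any two of its members $X$, $Y$ that agree on $X\cap Y$ are substructures of a common member. The limit of a \fra\ class $\cF$ is the unique $U\in\sigma\cF$ with the \emph{extension property}: for every finite $Z\subs U$, each one-point extension of $Z$ in $\cF$ embeds into $U$ over $Z$.

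A class is finitely bounded if and only if it is the class of finite models of a universal sentence, and one can pass effectively between the two descriptions. Finite groups are given by their multiplication tables. By $S_\infty$ we mean the group of all permutations of a countably infinite set.

\subsection{\kat\ functors}

We regard $\cF$ and $\sigma\cF$ as categories whose arrows are embeddings. A \emph{\kat\ functor} is a functor $K\colon\cF\to\sigma\cF$ together with embeddings $\eta_M\colon M\to K(M)$, natural in $M$, such that $\eta_M$ extends to an embedding of any given one-point extension of $M$ in $\cF$.

\begin{prop}[{\cite[Section~3]{KM}}]\label{PropKM}
If $\cF$ has a \kat\ functor then every $M\in\sigma\cF$ can be embedded into the limit $U$ in such a way that some topological group embedding $\aut(M)\to\aut(U)$ sends each automorphism to an extension of it.
\end{prop}

The limit $U$ is \emph{uniformly homogeneous} if for every finite $Z\subs U$ the action of $\aut(Z)$ extends to an action on $U$ by automorphisms; see~\cite{KK} for an equivalent definition. This too follows from the existence of a \kat\ functor.

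\subsection{Some basic finite model theory}

Consider finite structures whose signature includes unary predicates $\First$, $\Last$ and a binary predicate $\Next$. A \emph{cut} of such a structure is a subset that contains $\First$, is disjoint from $\Last$, and contains $z$ whenever it contains some $y$ with $\Next(y,z)$. The trace of a cut on a substructure is a cut. A cut exists if and only if no $\Next$-path leads from $\First$ to $\Last$. In that case the points reachable from $\First$ form the \emph{least cut}.

The next lemma is a variation on the standard coding of computations by finite models. We use Fagin's theorem~\cite{Fagin}: a class of nonempty finite structures is in NP if and only if it is the class of reducts of the finite models of a first order sentence in some larger relational signature.

\begin{lm}\label{LmCode}
For every signature $\cT$ there is a signature $\cR$, disjoint from $\cT$ and containing $\First$, $\Last$, $\Next$ and a unary predicate $Y$, with the following property. For each class $\cW$ of nonempty finite $\cT$-structures there is a class $\cA$ of finite $(\cT\cup\cR)$-structures, closed under substructures, such that:
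\begin{enumerate}[itemsep=0pt]
\item[{\rm(A1)}] If $A\in\cA$ has no cut then the $\cT$-structure induced on $Y^A$ is in $\cW$.
\item[{\rm(A2)}] Given $W\in\cW$, every sufficiently large finite $\cT$-structure containing $W$ has an expansion in $\cA$ with no cut.
\end{enumerate}
If $\cW$ is recursively enumerable then $\cA$ can be defined by a universal sentence, computable from a program enumerating $\cW$.
\end{lm}

\begin{proof}
Let $\Theta$ be the universal sentence saying that $<$ is a linear order, that $\First$ can hold only of the minimum and $\Last$ only of the maximum, and that $\Next(y,z)$ can hold only if $z$ is the immediate successor of $y$. In a finite model of $\Theta$, a path from $\First$ to $\Last$ passes through all the points.

We treat the effective case first. Fix a universal machine that runs program number $e$ on input $e$. Let $\cK$ consist of the finite structures $A$ in the signature $\cT\cup\{<,Y,I\}$ such that $<$ is a linear order, $I$ is a singleton, and, where $e$ is the number of points below $I$, the machine on input $e$ prints within $|A|$ steps a copy of the $\cT$-structure induced on $Y^A$. This class is in NP. Take a sentence provided by Fagin's theorem. After adding symbols for the graphs of Skolem functions, we may assume it is the conjunction of a universal sentence and of sentences $\forall \bar y\,\exists z\, R(\bar y,z)$, where $R$ is a relation symbol. Replace each of the latter, using a new symbol $R'$, by the universal closures of
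\begin{align*}
\First(z)\wedge R'(\bar y,z)&\implies R(\bar y,z),\\
\Next(z,z')\wedge R'(\bar y,z')&\implies R(\bar y,z')\vee R'(\bar y,z),\\
\Last(z)&\implies R'(\bar y,z).
\end{align*}
If there is a path from $\First$ to $\Last$ then these axioms imply the original sentence. Conversely, if $\Theta$ and the original sentence hold, they are satisfied by letting $R'(\bar y,z)$ mean $(\exists z_0\leq z)\,R(\bar y,z_0)$. Let $\Psi$ be the resulting universal sentence, and let $\cR$ consist of the symbols outside $\cT$ introduced so far. Neither depends on $\cW$.

Suppose program number $e$ enumerates $\cW$. Define $\cA$ by $\Theta$, $\Psi$, and the following universal axiom for each $j\leq e$: if $y_0,\dots,y_j$ is a $\Next$-path with $\First(y_0)$, then $I(y_j)$ holds if and only if $j=e$. If $A\in\cA$ has no cut then its reduct is in $\cK$ and exactly $e$ points lie below $I$. This gives (A1). For (A2), order the given structure arbitrarily, give $\First$, $\Last$, $\Next$, $I$ their intended meanings, and let $Y$ be $W$. If the structure is large enough then the corresponding reduct is in $\cK$, so the remaining symbols can be interpreted so as to satisfy $\Psi$.

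For an arbitrary $\cW$, let $\cA$ consist of all finite models of $\Theta$ in the signature $\cT\cup\cR$ that satisfy the implication in (A1). Every proper substructure of a finite model of $\Theta$ has a cut, so $\cA$ is closed under substructures. Condition (A2) is clear.
\end{proof}

\section{Landscapes}\label{SecLand}

A \emph{step} in a set $M$ is a pair $(u,v)$ with $u,v\in M^2$. Suppose we are given a total preorder on the set of all steps, and a distinguished set of steps, called \emph{level}. The remaining steps are \emph{steep}. The equivalence classes of the preorder are called \emph{heights}. They are linearly ordered, and the height of $(u,v)$ is denoted by $\hgt(u,v)$. We call $M$ a \emph{landscape} if the following axiom holds.
\begin{enumerate}
\item[(L)] If $(u,v)$ and $(v,w)$ are steep and have the same height, then $(u,w)$ is steep and has a strictly greater height.
\end{enumerate}
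Formally, landscapes are the models of a universal sentence with one $8$-ary and one $4$-ary relation symbol. An embedding of landscapes induces a strictly increasing map between their sets of heights. For points $y,z\in M$ we abbreviate $\hgt((y,y),(z,z))$ to $\hgt(y,z)$.

\begin{lm}\label{LmTorsion}
Let $h$ be an automorphism of finite order of a landscape $M$. Then $h$ fixes every height, and $(u,hu)$ is level for every $u\in M^2$. In particular, $(u,u)$ is always level.
\end{lm}

\begin{proof}
An automorphism of finite order of a linearly ordered set is the identity, which gives the first claim. Let $g$ be a power of $h$. If $(u,gu)$ is steep then $(gu,g^2u)$ is steep and has the same height. By (L), the step $(u,g^2u)$ is steep and higher. So if $(u,hu)$ were steep, the heights of the steps $(u,h^{2^n}u)$ would strictly increase with $n$. But there are only finitely many such steps.
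\end{proof}

From now on, an \emph{arrow} is a pair $(x,x')$ of distinct points, its \emph{tail} and its \emph{head}. For two arrows we write
$$(x,x')\parallel(y,y')\quad\text{if the step }\bigl((x,y),(x',y')\bigr)\text{ is level}.$$
A \emph{bundle} is a nonempty finite set $B$ of arrows such that $\alpha\parallel\beta$ for all $\alpha,\beta\in B$. An arrow of the form $(x,hx)$ is an \emph{$h$-arrow}. By Lemma~\ref{LmTorsion}, if $h$ is an automorphism of finite order then any nonempty finite set of $h$-arrows is a bundle.

We fix the signature $\cT=\{\sqsubseteq,H\}$, where $\sqsubseteq$ is $4$-ary and $H$ is binary. Each bundle is viewed as a $\cT$-structure. Namely, if the arrows $\beta_i$ have tails $y_i$, then
$$(\beta_1,\beta_2)\sqsubseteq(\beta_3,\beta_4)\iff \hgt(y_1,y_2)\leq\hgt(y_3,y_4),$$
and $H(\beta_1,\beta_2)$ means that the head of $\beta_1$ is $y_2$. We also fix the signature $\cR$ given by Lemma~\ref{LmCode} for this $\cT$.

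\section{Surveys}\label{SecSur}

We now describe a general construction that turns a class $\cA$ of finite $(\cT\cup\cR)$-structures into a \fra\ class. The only assumption on $\cA$ is that it is closed under substructures.

The signature $\cL$ consists of the two symbols of landscapes, a ternary symbol $P$, a $4$-ary symbol $Q$, and a $(2n+1)$-ary symbol $\tilde R$ for each $n$-ary $R\in\cR$. We read them as follows. Each point $x$ of an $\cL$-structure $M$ determines a set $P_x\subs M^2$ and, by means of the relations $\tilde R$, an $\cR$-structure on $M^2$. Each pair $\alpha\in M^2$ determines a set $Q_\alpha\subs M^2$. Given a bundle $B$, we denote by $B_x$ the expansion of the $\cT$-structure $B$ by the $\cR$-structure determined by $x$.

Let $\cS(\cA)$ be the class of all finite $\cL$-structures, called \emph{surveys}, that satisfy the following axioms.
\begin{enumerate}[itemsep=0pt]
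\item[(S1)] The structure is a landscape.
\item[(S2)] If $B\subs P_x$ is a bundle then $B_x\in\cA$.
\item[(S3)] If $B\subs P_x$ is a bundle and $\alpha$ is an arrow with tail $x$ such that $\alpha\parallel\beta$ for all $\beta\in B$, then $Q_\alpha\cap B$ is a cut of $B_x$.
\end{enumerate}
This class is closed under substructures. It is enough to check (S3) for bundles with at most two elements. If $\cA$ is defined by a universal sentence with $m$ variables, it is enough to check (S2) for bundles with at most $m$ elements. Hence in that case $\cS(\cA)$ is finitely bounded, and its bounds can be computed from the sentence.

\subsection{Gluing}

We shall glue surveys together on three occasions, always by the same method. Suppose a finite set $N$ is covered by a nonempty family of surveys, called \emph{charts}, any two of which agree on their intersection. A set or a tuple is \emph{local} if it lies in one chart, and \emph{free} otherwise. We assume:
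\begin{enumerate}[itemsep=0pt]
\item[(C1)] A set is local whenever all its two-element subsets are local.
\item[(C2)] $N$ carries a landscape structure extending those of the charts.
\item[(C3)] Any two local arrows $\alpha,\beta$ with $\alpha\parallel\beta$ lie in a common chart.
\end{enumerate}
Interpret $P$ and each $\tilde R$ in $N$ as the union of its interpretations in the charts. For a free arrow $\alpha$ with tail $x$, let $S(\alpha)$ be the set of all arrows $\beta\in P_x$ with $\alpha\parallel\beta$.

\begin{lm}\label{LmGlue}
Under these assumptions $N$ satisfies {\rm(S2)}. Assume in addition:
\begin{enumerate}
\item[{\rm(C4)}] For each free arrow $\alpha$ with tail $x$, either $S(\alpha)=\emptyset$, or $S(\alpha)$ is a bundle and $S(\alpha)_x$ has a cut.
\end{enumerate}
For local $\alpha$, let $Q_\alpha$ be the union of its interpretations in the charts. For free $\alpha$, let $Q_\alpha$ be the least cut of $S(\alpha)_x$, or $\emptyset$ if $S(\alpha)=\emptyset$. Then $N\in\cS(\cA)$ and the charts are substructures of $N$.
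\end{lm}

\begin{proof}
The charts are substructures, because they agree on intersections and the only tuples added to their relations are free.

Let $B\subs P_x$ be a bundle. Each arrow of $B$ lies in a chart together with $x$. By (C3), any two arrows of $B$ lie in a common chart. By (C1), a single chart contains $x$ and all the arrows of $B$. Hence $B_x\in\cA$.

Let $\alpha$ be as in (S3). If $\alpha$ is local then, again by (C3) and (C1), a single chart contains $\alpha$ and all the arrows of $B$, and (S3) holds in that chart. If $\alpha$ is free then $B\subs S(\alpha)$, so $Q_\alpha\cap B$ is the trace of a cut.
\end{proof}

In each application, all free steps will be higher than all local steps. If $(u,v)$, $(v,w)$, $(u,w)$ are local then by (C1) they lie in one chart, where (L) holds. So, given steep steps $(u,v)$, $(v,w)$ of equal height, only two cases of (L) will need attention:
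\begin{enumerate}[itemsep=0pt]
\item[(i)] both steps are free;
\item[(ii)] both steps are local while $(u,w)$ is free.
\end{enumerate}
In case (ii) it is enough to show that $(u,w)$ is steep.

\begin{lm}\label{LmAP}
$\cS(\cA)$ is a \fra\ class with strong amalgamations. Its limit has an infinite substructure all of whose permutations are automorphisms.
\end{lm}

\begin{proof}
Let surveys $X$, $Y$ agree on $X\cap Y$. Take them as the charts of $N=X\cup Y$. Then (C1) holds. Amalgamate the linearly ordered sets of heights of $X$ and $Y$ over that of $X\cap Y$. Give each free step its own new height, above all the previous ones. Declare a free step $(u,v)$ level if and only if $u=v$.

In case (i) the steps $(u,v)$ and $(v,w)$ coincide, so $u=v$, contrary to steepness. In case (ii) the pair $u$ is local and $(u,w)$ is free, so $u\neq w$ and $(u,w)$ is steep. Thus (C2) holds. Arrows have distinct ends, so $\alpha\parallel\beta$ is never witnessed by a free step. This gives (C3) and (C4), and Lemma~\ref{LmGlue} yields a strong amalgam. Joint embedding is amalgamation over the empty survey.

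Finally, take a countably infinite set in which all steps are level and of the same height, the other relations being empty. It belongs to $\sigma\cS(\cA)$, so it embeds into the limit.
\end{proof}

The next lemma says that every structure from $\cA$ that fits on a bundle is drawn there by some point of the limit.

\begin{lm}\label{LmDraw}
Let $U$ be the limit of $\cS(\cA)$ and let $Z\subs U$ be finite. There is $x\in U\setminus Z$ such that each automorphism of $U$ fixing $x$ and preserving $Z$ is the identity on $Z$. Given a bundle $B\subs Z^2$ and an expansion $A\in\cA$ of $B$, we may also require that $B\subs P_x$ and $B_x=A$.
\end{lm}

\begin{proof}
Amalgamate $Z$ with a one-point survey $\{x\}$ over the empty set, as in the previous proof. Then redefine $P_x$ to be $B$, or $\emptyset$ if no bundle is given. Redefine the $\cR$-structure determined by $x$ so that it agrees with $A$ on $B$, and so that on the diagonal $\{(z,z)\colon z\in Z\}$ the relation $\Next$ is a simple directed path through all the elements. These requirements are compatible, as the diagonal contains no arrows.

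The axioms concerning points other than $x$ are unaffected. For $x$, axiom (S2) holds because $\cA$ is closed under substructures. Axiom (S3) is vacuous, because no arrow $\alpha$ with tail $x$ satisfies $\alpha\parallel\beta$ for any $\beta\in B$. By the extension property we may assume $x\in U$. An automorphism fixing $x$ and preserving $Z$ preserves the directed path, hence fixes $Z$ pointwise.
\end{proof}

\subsection{An application: prescribed finite subgroups}\label{SubApp}

Fix a hereditary class $\cC$ of finite groups. Let $\cW_\cC$ consist of all nonempty finite $\cT$-structures $W$ such that:
\begin{enumerate}[itemsep=0pt]
\item[(W1)] For each $\beta\in W$ there is $\beta'\in W$ with $H(\beta,\beta')$.
\item[(W2)] The group $\aut(W,\sqsubseteq)$ is transitive on $W$ and does not belong to $\cC$.
\end{enumerate}
Let $\cA$ be given by Lemma~\ref{LmCode} for $\cW_\cC$. We define $\cF_\cC=\cS(\cA)$ and denote its limit by $U$.

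\begin{lm}\label{LmOnlyIf}
Every finite subgroup of $\aut(U)$ belongs to $\cC$.
\end{lm}

\begin{proof}
Suppose $G\leq\aut(U)$ is finite and $G\notin\cC$. Then $G$ is nontrivial; fix $h\in G\setminus\{1\}$. Apply Lemma~\ref{LmDraw} to larger and larger finite $G$-invariant sets on which $G$ acts faithfully. We see that infinitely many points of $U$ have trivial stabilizers in $G$. In particular, there are infinitely many $h$-arrows.

Let $O$ be the $G$-orbit of one such point and let $W=\{(y,hy)\colon y\in O\}$. This is a bundle satisfying (W1). Identifying its arrows with their tails, we get a faithful transitive action of $G$ on $(W,\sqsubseteq)$. Since $\cC$ is hereditary, (W2) holds as well. By (A2), there is a finite set $B\supseteq W$ of $h$-arrows that has an expansion $A\in\cA$ with no cut.

Choose a finite $h$-invariant set $Z$ with $B\subs Z^2$ and take $x$ from Lemma~\ref{LmDraw}. As $h$ is not the identity on $Z$, we have $hx\neq x$. Thus $\alpha=(x,hx)$ is an arrow, and $\alpha\parallel\beta$ for all $\beta\in B$ by Lemma~\ref{LmTorsion}. By (S3), $B_x=A$ has a cut, a contradiction.
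\end{proof}

\begin{lm}\label{LmIf}
Every $G\in\cC$ acts freely on $U$ by automorphisms.
\end{lm}

\begin{proof}
We build a chain of surveys $\emptyset=M_0\subs M_1\subs\cdots$ with compatible free actions of $G$, where $M_{n+1}\setminus M_n$ is a single orbit and $M_{n+1}$ contains a prescribed one-point extension of $M_n$. By Lemma~\ref{LmAP}, each one-point extension of a substructure of $M_n$ can be enlarged to a one-point extension of $M_n$. So the usual bookkeeping makes the union of the chain isomorphic to $U$.

Let $M=M_n$ and let $M\cup\{x\}$ be a survey. Put $N=M\cup\{gx\colon g\in G\}$, where the points $gx$ are distinct and \emph{new}. The points of $M$ are \emph{old}. The charts are the sets $M\cup\{gx\}$, with the structure transported from $M\cup\{x\}$ by $g$. They agree on $M$. A set is free if and only if it contains two new points, so (C1) holds.

If $s$ is a step of $M\cup\{x\}$, give $gs$ the height of $s$. This is well defined, because $G$ fixes the heights of $M$ by Lemma~\ref{LmTorsion}. Give each $G$-orbit of free steps its own new height, above all the previous ones. Declare a free step $(u,v)$ level if and only if $v\in Gu$. All these data are $G$-invariant. Once the construction of $M_{n+1}=N$ is complete, we shall have:
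\begin{enumerate}
\item[$(\star)_n$] If $y\neq z$ are in $M_{n+1}\setminus M_n$, and $y',z'\in M_{n+1}$ satisfy $\hgt(y',z')=\hgt(y,z)$, then $(y',z')=(gy,gz)$ for some $g\in G$.
\end{enumerate}
By induction, $(\star)_m$ holds for all $m<n$.

\paragraph{Condition (C2).}
In case (i) we have $(v,w)=(gu,gv)$ for some $g$, so $(u,v)$ is level, a contradiction. In case (ii) both entries of $v$ are old, since otherwise $u,v,w$ would lie in one chart. Suppose $(u,w)$ is level, that is, $w=gu$. Translating $(v,w)$ by $g^{-1}$, we see that $(g^{-1}v,u)$ and $(u,v)$ are steep steps of the same height. They lie in one chart, so $(g^{-1}v,v)$ is steep. This contradicts Lemma~\ref{LmTorsion} for $M$.

\paragraph{Condition (C3).}
If $\alpha\parallel\beta$ is witnessed by a free step, then $\alpha$ and $\beta$ are $g$-arrows for some $g\in G$. One of them has a new end. Its other end is then new too, so this arrow is free.

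\paragraph{Condition (C4).}
A free arrow has the form $\alpha=(x',hx')$, where $x'$ is new and $h\neq1$. As the action is free, $S(\alpha)$ consists of $h$-arrows. They are local, so their ends are old. Assume $S(\alpha)\neq\emptyset$. Then $S(\alpha)$ is a bundle by Lemma~\ref{LmTorsion}, and $S(\alpha)_{x'}\in\cA$ by the first part of Lemma~\ref{LmGlue}.

Suppose $S(\alpha)_{x'}$ has no cut. By (A1), some $W\subs S(\alpha)$ belongs to $\cW_\cC$. Let $T\subs M$ be the set of tails of $W$. By (W1), $T$ is closed under $h$. View $\Gamma=\aut(W,\sqsubseteq)$ as a transitive group of permutations of $T$. A finite linear order is rigid, so $\Gamma$ preserves the value $\hgt(y,z)$ for all $y,z\in T$.

Let $m<n$ be least with $T\subs M_{m+1}$, and fix $y\in T\setminus M_m$. For $\gamma\in\Gamma$ we have $\hgt(\gamma y,\gamma(hy))=\hgt(y,hy)$, so $\gamma y\in Gy$ by $(\star)_m$. By transitivity, $T\subs Gy=M_{m+1}\setminus M_m$. Now fix $\gamma\in\Gamma$. By $(\star)_m$ again, for each $z\in T\setminus\{y\}$ there is $g\in G$ with $\gamma y=gy$ and $\gamma z=gz$. By freeness, $g$ does not depend on $z$. Thus each element of $\Gamma$ is the restriction of a unique element of $G$, and $\Gamma$ embeds into $G$. Hence $\Gamma\in\cC$, contradicting (W2).

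\medskip
Lemma~\ref{LmGlue} now turns $N$ into a survey. Least cuts involve no choices, so $G$ acts on it by automorphisms, and we may put $M_{n+1}=N$.
\end{proof}

Together with Lemma~\ref{LmAP}, this proves parts (1) and (2) of Theorem~\ref{ThmOne}. They imply that $\aut(U)$ is not universal if $\cC$ omits some finite group.

\section{Functorial surveys}\label{SecKat}

It remains to treat the class $\cC$ of all finite groups. Containing all finite groups is not sufficient for universality~\cite[Theorem~1]{KS}, so a separate construction is needed. As for tournaments in~\cite{KM} and in the examples of~\cite{KSW}, we add several labeled copies of each one-point extension.

\begin{prop}\label{PropKat}
If every member of $\cA$ has a cut then $\cS(\cA)$ has a \kat\ functor.
\end{prop}

\begin{proof}
List without repetitions, as $E_0,E_1,\dots$, all surveys whose universe has the form $\{0,\dots,n-1\}\cup\{*\}$ with $n\geq0$. Let $E_i^-=E_i\setminus\{*\}$. For a survey $M$ define the finite set
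$$K(M)=M\sqcup\{(i,e)\colon e \text{ is an embedding of } E_i^-\text{ into }M\}.$$
Again, the points of $M$ are \emph{old} and the others are \emph{new}. For an embedding $f\colon M\to M'$, let $K(f)$ extend $f$ by $(i,e)\mapsto(i,fe)$. These maps are injective and respect identities and composition.

For $x=(i,e)$, extend $e$ to a map $e_x$ on $E_i$ by $*\mapsto x$. Let $N_x$ be its image, with the structure transported from $E_i$. The charts of $K(M)$ are $M$ and the sets $N_x$. A set containing a new point $x$ is local if and only if it lies in $N_x$, so (C1) holds. Each one-point extension of $M$ is isomorphic over $M$ to a chart.

\paragraph{Local steps.}
Let $C_i$ be the set of heights of $E_i$ and let $C_i^-\subs C_i$ consist of the heights of steps of $E_i^-$. An embedding $e\colon E_i^-\to M$ induces a strictly increasing map $\bar e$ from $C_i^-$ to the heights of $M$. We identify each height $\delta$ of $M$ with the triple $(\delta,-1,0)$. Extend $\bar e$ to $C_i$ by sending $\gamma\in C_i\setminus C_i^-$ to the triple
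$$(\bar e(\gamma^-),\,i,\,\gamma),$$
where $\gamma^-$ is the greatest element of $C_i^-$ below $\gamma$. If there is no such element, the first entry is $-\infty$. Order all triples lexicographically. The extended map is strictly increasing and depends only on $(i,\bar e)$. We use it to assign heights to the steps of $N_x$, where $x=(i,e)$.

\paragraph{Free steps.}
All old points receive the same \emph{label}, and a new point $(i,e)$ receives the label $(i,\bar e)$. The label $\lambda(u)$ of a pair $u=(u_0,u_1)$ consists of the labels of $u_0$ and $u_1$ together with the following information, for each $j<2$ such that $u_j$ is new: whether $u_{1-j}\in N_{u_j}$ and, if so, its preimage under $e_{u_j}$. A label is thus an element of a fixed countable set followed by a finite list of heights of $M$. We fix a linear order on that countable set and order the labels lexicographically.

For a pair $u$, let $\hat u$ be the concatenation of the tuples $(e(0),e(1),\dots)$ over the new entries $(i,e)$ of $u$. If $\lambda(u)=\lambda(v)$ then $\hat u$ and $\hat v$ are tuples of old points of equal length. For indices $p,q$, we call the step
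$$\bigl((\hat u_p,\hat u_q),(\hat v_p,\hat v_q)\bigr)$$
of $M$ the \emph{$(p,q)$-shadow} of $(u,v)$. Free steps $(u,v)$ are now of three kinds.
\begin{enumerate}[itemsep=0pt]
\item If $\lambda(u)\neq\lambda(v)$, the step is steep, of height $(1,\lambda(u),\lambda(v))$.
\item If $\lambda(u)=\lambda(v)$ and some shadow is steep, the step is steep, of height $(2,\delta,p,q)$. Here $(\delta,p,q)$ is lexicographically greatest such that the $(p,q)$-shadow is steep of height $\delta$.
\item If $\lambda(u)=\lambda(v)$ and all shadows are level, the step is level, of height $(3)$.
\end{enumerate}
These heights are ordered lexicographically and placed above those of the local steps.

\paragraph{Condition (C2).}
In case (i) the two steps are not of the first kind, since the equality of their heights would give $\lambda(u)=\lambda(v)$. So they have a common height $(2,\delta,p,q)$, and $u,v,w$ have the same label. By (L) in $M$, the $(p,q)$-shadow of $(u,w)$ is steep and higher than $\delta$. In particular $\hat u\neq\hat w$, by Lemma~\ref{LmTorsion}. So $u$ and $w$ have different new points in some coordinate, and $(u,w)$ is free. It is of the second kind and higher than $(u,v)$, as required.

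In case (ii) we may assume $\lambda(u)=\lambda(w)$, and we must find a steep shadow of $(u,w)$. Both entries of $v$ are old, since otherwise $u,v,w$ would lie in one chart. As $(u,w)$ is free and the labels agree, $u$ and $w$ have new points $x=(i,e)$ and $x'=(i,e')$ in the same coordinate, with $\bar e=\overline{e'}$. The steps $(u,v)$ and $(v,w)$ lie in $N_x$ and $N_{x'}$ respectively. Using the equality of labels once more, we find a pair $s$ in $E_i$ and pairs $r,r'$ in $E_i^-$ such that
$$u=e_x(s),\qquad w=e_{x'}(s),\qquad v=e(r)=e'(r').$$
Heights in $N_x$ and $N_{x'}$ were assigned by the same injective map on $C_i$. Hence $(r',s)$ and $(s,r)$ are steep steps of equal height in $E_i$. By (L), $(r',r)$ is steep. Therefore so is
$$(e(r'),e(r))=(e(r'),e'(r')),$$
which is a shadow of $(u,w)$.

\paragraph{Condition (C3).}
Suppose $\alpha\parallel\beta$ is witnessed by a free step. It is of the third kind, so the two ends of $\alpha$ have the same label, and so do the two ends of $\beta$. One of the four ends is new. The corresponding arrow has two new ends, so it is free.

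\paragraph{Condition (C4).}
Let $\alpha=(x,x')$ be free and let $(y,y')\in S(\alpha)$. The step $((x,y),(x',y'))$ is of the third kind. Hence $x=(i,e)$ and $x'=(i,e')$ are both new. The arrow $(y,y')$ belongs to $P_x$, so it lies in $N_x$. Its ends have the same label, so they are old. Thus $y=e(p)$ for some $p$, and $\lambda(x,y)=\lambda(x',y')$ gives $y'=e'(p)$. Moreover, all shadows of our step are level, and they include the steps $((e(q),e(q')),(e'(q),e'(q')))$ for all $q,q'\in E_i^-$. It follows that $S(\alpha)$ is a bundle. By the first part of Lemma~\ref{LmGlue}, $S(\alpha)_x\in\cA$, so it has a cut.

\paragraph{Functoriality.}
Lemma~\ref{LmGlue} turns $K(M)$ into a survey containing all the charts. Let $f\colon M\to M'$ be an embedding. Then $K(f)$ maps each $N_x$ isomorphically onto $N_{K(f)(x)}$, and it preserves both locality and freeness. Heights and labels were compared using only fixed data and the order of the heights of $M$. Shadows are sent to shadows. So $K(f)$ is an embedding of landscapes.

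The relations $P$ and $\tilde R$, and the sets $Q_\alpha$ with $\alpha$ local, come from the charts, so they are preserved in both directions. Let $\alpha$ be free, with tail $x$. If $x$ is old then $S(\alpha)$ and $S(K(f)\alpha)$ are both empty, by the previous paragraph. If $x$ is new then $P_x\subs N_x^2$, so $K(f)$ maps $S(\alpha)$ isomorphically onto $S(K(f)\alpha)$. In either case it maps $Q_\alpha$ onto $Q_{K(f)\alpha}$. Thus $K(f)$ is an embedding, and $K$ with the inclusions $M\subs K(M)$ is a \kat\ functor.
\end{proof}

If $\cC$ contains all finite groups then $\cW_\cC=\emptyset$, so by (A1) every member of the corresponding class $\cA$ has a cut. Propositions~\ref{PropKat} and~\ref{PropKM} now complete the proof of Theorem~\ref{ThmOne}.

\section{Decision problems}\label{SecDec}

We begin with upper bounds, which are compactness arguments. The last of them is in the style of Ehrenfeucht and Mostowski. It uses the theorem of Dixon, Neumann and Thomas~\cite{DNT} that each subgroup of $S_\infty$ of index $<2^{\aleph_0}$ contains the pointwise stabilizer of a finite set.

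\begin{prop}\label{PropUpper}
For each of the following properties there is an algorithm which, given the bounds of a \fra\ class $\cF$ with limit $U$, halts if and only if the property fails.
\begin{enumerate}[itemsep=0pt]
\item[{\rm(a)}] A finite group $G$, given as a part of the input, embeds into $\aut(U)$.
\item[{\rm(b)}] $U$ is uniformly homogeneous.
\item[{\rm(c)}] $\cF$ has a \kat\ functor.
\item[{\rm(d)}] $S_\infty$ embeds into $\aut(U)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $U\neq\emptyset$. The bounds and the extension property give a computable set of axioms whose only countable model is $U$. Add function symbols and axioms describing a faithful action of $G$ by automorphisms. Then (a) fails if and only if the resulting theory is inconsistent. For (b), run the same search for all $Z\in\cF$ simultaneously, with constants naming $Z$ and with an action of $\aut(Z)$ extending the given one.

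By a \emph{prestructure} on a set we mean an equivalence relation on it together with a structure from $\sigma\cF$ on the quotient. We shall express (c) and (d) as the existence of certain prestructures. In both cases this amounts to the satisfiability of a computable set of propositional formulas, and by compactness unsatisfiability is detected in finite time. Define the list $(E_i)$, the finite sets $K(M)$, their charts and the maps $K(f)$ for $\cF$ as in Section~\ref{SecKat}.

Property (c) holds if and only if the sets $K(M)$ carry prestructures such that all charts embed into the quotients and all maps $K(f)$ induce embeddings of the quotients. (It suffices to consider those $M$ whose universe is a subset of $\omega$.) Indeed, such quotients form a \kat\ functor. Conversely, given a \kat\ functor $(K',\eta)$, choose $x_i\in K'(E_i^-)$ realizing $E_i$. Then pull back the structure of $K'(M)$ along the map that extends $\eta_M$ by $(i,e)\mapsto K'(e)(x_i)$.

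For (d), let $T$ be the set of terms in a countably infinite set $X$ of variables, with one function symbol $f_i$ of arity $|E_i^-|$ for each $i$. We claim that (d) holds if and only if $T$ carries a $\sym(X)$-invariant prestructure such that distinct variables are inequivalent and, in the quotient, $(\bar t,f_i(\bar t))$ enumerates a copy of $E_i$ whenever $\bar t$ enumerates a copy of $E_i^-$. Such a quotient has the extension property and $\sym(X)$ acts on it faithfully, so the condition is sufficient.

Conversely, let $\sym(X\cup X')$ act faithfully on $U$, where $X'$ is a disjoint copy of $X$. By~\cite{DNT}, each $a\in U$ has a finite \emph{support}, that is, a subset of $X\cup X'$ whose pointwise stabilizer fixes $a$. Recall that the intersection of two finite supports is a support. We define a $\sym(X)$-equivariant map $\varphi\colon T\to U$ such that $\varphi(t)$ has a finite support consisting of variables of $t$ and elements of $X'$. This requirement ensures that $\varphi$ can be chosen on one term from each orbit and extended equivariantly.

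Take $a\in U$ whose least support is nonempty. Translating $a$, we may assume that this support meets $X$ in exactly one variable $\xi$. Put $\varphi(\xi)=a$. The images of distinct variables have different least supports, so they are distinct. Suppose $\varphi(\bar t)$ is defined. Choose $b\in U$ realizing $E_i$ over $\varphi(\bar t)$ if this tuple enumerates a copy of $E_i^-$, and choose any $b$ otherwise. Apply a permutation that fixes the least supports of the entries of $\varphi(\bar t)$ and moves the rest of the least support of $b$ into $X'$. Let $\varphi(f_i(\bar t))$ be the resulting point. The pullback of $U$ along $\varphi$ is the required prestructure.
\end{proof}

Proposition~\ref{PropUpper}(a) gives the implication (a)$\implies$(b) of Theorem~\ref{ThmTwo}. Conversely, an enumeration of the groups outside $\cC$ yields an enumeration of $\cW_\cC$. From it Lemma~\ref{LmCode} computes a universal sentence defining $\cA$, and from that sentence we compute the bounds of $\cF_\cC=\cS(\cA)$. This proves Theorem~\ref{ThmTwo}.

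Now take a Turing machine. Let $\cC$ consist of the trivial groups if it halts, and of all finite groups otherwise. The complement of $\cC$ is enumerated by the program that waits for the machine to halt and then lists all nontrivial finite groups. So Theorem~\ref{ThmTwo} computes the bounds of $\cF_\cC$ from the machine. If the machine runs forever then $\cF_\cC$ has a \kat\ functor, $S_\infty$ embeds into $\aut(U)$, and all the properties listed in Theorem~\ref{ThmThree} hold. If it halts then $\aut(U)$ is torsion-free, while some two-element substructure of $U$ has an involution, so they all fail. This proves Theorem~\ref{ThmThree}.

One may apply this to a machine searching for a counterexample to the Rosser sentence of ZFC. If ZFC is consistent, we obtain an explicit finitely bounded \fra\ class for which the universality of $\aut(U)$ can be neither proved nor refuted in ZFC.

Let us end with two questions that our methods leave open. If $S_\infty$ is the automorphism group of some member of $\sigma\cF$, then universality is equivalent to property (d) above, so its failure can be detected in finite time. We do not know whether this holds for all finitely bounded \fra\ classes. Nor do we know whether universality is decidable for binary signatures.

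\begin{thebibliography}{99}

\bibitem{Baudisch} {\sc A. Baudisch}, {\it Generic variations of models of $T$}, J. Symbolic Logic 67 (2002) 1025--1038.

\bibitem{BM} {\sc D. Bilge, J. Melleray}, {\it Elements of finite order in automorphism groups of homogeneous structures}, Contrib. Discrete Math. 8 (2013) 88--119.

\bibitem{Braunfeld} {\sc S. Braunfeld}, {\it The undecidability of joint embedding and joint homomorphism for hereditary graph classes}, Discrete Math. Theor. Comput. Sci. 21 (2019), no.~2.

\bibitem{DNT} {\sc J. D. Dixon, P. M. Neumann, S. Thomas}, {\it Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. 18 (1986) 580--586.

\bibitem{Fagin} {\sc R. Fagin}, {\it Generalized first-order spectra and polynomial-time recognizable sets}, in: Complexity of Computation, SIAM--AMS Proc. 7 (1974) 43--73.

\bibitem{Grebik} {\sc J. Greb\'ik}, {\it An example of a \fra\ class without a \kat\ functor}, arXiv:1604.00358.

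\bibitem{Henson} {\sc C. W. Henson}, {\it A family of countable homogeneous graphs}, Pacific J. Math. 38 (1971) 69--83.

\bibitem{Hodges} {\sc W. Hodges}, {\it Model Theory}, Cambridge University Press, 1993.

\bibitem{Jaligot} {\sc E. Jaligot}, {\it On stabilizers of some moieties of the random tournament}, Combinatorica 27 (2007) 129--133.

\bibitem{KK} {\sc W. Kubi\'s, B. Kuzeljevi\'c}, {\it Uniform homogeneity}, arXiv:2004.13643.

\bibitem{KM} {\sc W. Kubi\'s, D. Ma\v sulovi\'c}, {\it \kat\ functors}, Appl. Categ. Structures 25 (2017) 569--602.

\bibitem{KS} {\sc W. Kubi\'s, S. Shelah}, {\it Homogeneous structures with non-universal automorphism groups}, J. Symbolic Logic 85 (2020) 817--827; arXiv:1811.09650.

\bibitem{KSW} {\sc A. Kwiatkowska, R. Sullivan, J. Winkel}, {\it Group-extensive embeddings into \fra\ structures and stationary weak independence relations}, arXiv:2508.06370.

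\bibitem{Muller} {\sc I. M\"uller}, {\it \fra\ structures with universal automorphism groups}, J. Algebra 463 (2016) 134--151.

\bibitem{Rydval} {\sc J. Rydval}, {\it Homogeneity and homogenizability: hard problems for the logic SNP}, Proceedings of ICALP 2024.

\bibitem{SW} {\sc R. Sullivan, J. Winkel}, {\it An unusual example of a universal automorphism group}, arXiv:2604.20501.

\end{thebibliography}

\end{document}
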